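# An elementary proof that boundary measurements determine a body and its conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolehmainen, Lassas and Ola proved that a strictly convex body in $\mathbb R^n$, $n\ge3$, and its isotropic conductivity are determined up to a rigid motion by the contact impedance and the Robin-to-Neumann map, both given on an incorrect model of the boundary. We give a short, self-contained proof that uses neither pseudodifferential operators nor the rigidity theory of convex surfaces. The shape is read off from the energy of one explicit trial function. The proof needs only a connected boundary in place of strict convexity.

## 1. The theorem

A *body* is a triple $(\Omega,\gamma,z)$. Here $\Omega\subset\mathbb R^n$ is a bounded domain with connected $C^\infty$ boundary, and the conductivity $\gamma\in C^\infty(\overline\Omega)$ and contact impedance $z\in C^\infty(\partial\Omega)$ are positive. Let $\nu$ be the outer unit normal and $dA$ the area element of $\partial\Omega$. The Robin-to-Neumann map is $Rh=\gamma\partial_\nu u$, where
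$$
\operatorname{div}(\gamma\nabla u)=0\ \text{ in }\Omega,\qquad u+z\gamma\,\partial_\nu u=h\ \text{ on }\partial\Omega. \tag{1}
$$

The observer knows only a model $M$ of the boundary, related to the true boundary by an unknown diffeomorphism $X:M\to\partial\Omega$. We use $X$ to regard all functions, tensors, measures and operators on $\partial\Omega$ as objects on $M$. The data are the function $z$ and the map $h\mapsto (Rh)\,dA$ from applied voltages to currents. Knowing this map is the same as knowing the power form $R[h,h']=\int_M (Rh)\,h'\,dA$.

**Theorem.** *Let $n\ge3$. For $j=1,2$, let $(\Omega_j,\gamma_j,z_j)$ be a body and $X_j:M\to\partial\Omega_j$ a smooth diffeomorphism. Suppose that, on $M$,*
$$
z_1=z_2,\qquad (R_1h)\,dA_1=(R_2h)\,dA_2\quad\text{for all }h\in C^\infty(M). \tag{2}
$$
*Then there is an affine isometry $T$ of $\mathbb R^n$ such that*
$$
X_2=T\circ X_1,\qquad \Omega_2=T(\Omega_1),\qquad \gamma_2=\gamma_1\circ T^{-1}.
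$$

The main theorem of [KLO] (Theorem 4.1 in the arXiv version) is the case of strictly convex bodies, with $M=\partial\widetilde\Omega$ and $X=f_m^{-1}$ orientation preserving.

Hypothesis (2) transports the measurements so that the power form is preserved. This invariance is stated at the end of [KLO, §3], and it is the convention under which the proof there works. The displayed definition of $f_*R$ in that section omits the area Jacobian. Section 4 below settles that literal reading as well.

### Earlier work

For a known domain, uniqueness of the conductivity is due to Sylvester and Uhlmann [SU], and reconstruction to Nachman [N]. The proof in [KLO] reduces to this case using three further results:

- the pseudodifferential structure of $R$;
- the boundary determination theorem of Lee and Uhlmann [LU];
- the global rigidity theorem for convex hypersurfaces, due to Cohn-Vossen and, in higher dimensions, Sacksteder [S].

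I know of no simpler proof in the literature.

A second route goes back to Lionheart [L]. Whenever uniqueness holds for anisotropic conductivities, Liouville's theorem reduces the ambiguity in shape to a Möbius transformation. This route needs no convexity. Smooth anisotropic uniqueness was announced in 2026 [O], and a formal verification is reported in [CO]. It is a much deeper result than the one proved here.

### What is new

The contribution is the proof, which also removes the convexity hypothesis of [KLO]. It rests on two observations.

1. The error in Dirichlet's principle is quadratic. A crude trial function, with no correction terms, therefore gives *two* terms of the energy of an oscillating voltage.
2. The first term gives the boundary metric, which is the only geometric information used in [KLO]. The second gives the shape operator up to adding a multiple of the identity. The Gauss and Codazzi equations remove this ambiguity in a few lines, so no global rigidity theorem is needed.

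| To determine | [KLO] uses | This proof uses |
|---|---|---|
| area element | symbol of $R$ | compactness of the trace |
| boundary metric | Lee–Uhlmann symbol calculus | one trial function |
| shape | Cohn-Vossen–Sacksteder rigidity | the same trial function, Gauss–Codazzi, a linear ODE |
| conductivity | [SU, N], cited | the argument of [SU], given in full |

The individual ingredients have precedents. Oscillating boundary data go back to Kohn and Vogelius [KV], and were developed in [B, NT, KY]. The coefficients in (3) below correspond to the two leading symbols computed in [LU]. Step 4 is the argument of [SU] with Hähner's Fourier series construction [H]. It is not new, and is included so that no result on inverse problems is assumed.

We use only textbook facts: solvability and regularity for the Dirichlet and Robin problems, interior elliptic regularity, compactness of the trace $H^1(\Omega)\to L^2(\partial\Omega)$, basic Fourier analysis, and the local structure equations of a hypersurface [dC, Ch. 6].

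## 2. The energy of an oscillating voltage

Fix a body. Let $g$ be the induced metric on $\partial\Omega$. Let $S=d\nu$ be the shape operator, which is symmetric and is positive for a ball. Put
$$
m=\operatorname{tr}S+\partial_\nu\log\gamma,\qquad D(v)=\int_\Omega\gamma|\nabla v|^2\,dx .
$$
For smooth, possibly complex, $f$ on $\partial\Omega$, let $u$ solve $\operatorname{div}(\gamma\nabla u)=0$ with boundary value $f$. Write
$$
\Lambda f=\gamma\partial_\nu u,\qquad E(f)=\int_{\partial\Omega}\bar f\,\Lambda f\,dA=D(u).
$$

**Lemma.** *Let $a,\phi\in C^\infty(\partial\Omega)$ be real, with $d\phi\neq0$ on $\operatorname{supp}a$. There put $\lambda=|d\phi|_g$ and $\theta=\nabla_g\phi/\lambda$. Then, as $\tau\to\infty$,*
$$
E(ae^{i\tau\phi})=\int_{\partial\Omega}a^2\gamma\Big(\tau\lambda+\frac{g(S\theta,\theta)-m}{2}\Big)dA+O(\tau^{-1}). \tag{3}
$$

*Proof.* In a collar of the boundary write $x=p-r\nu(p)$, with $p\in\partial\Omega$ and $0\le r<\varepsilon$. Extend $a,\phi,\lambda$ to be independent of $r$. Choose a real cutoff $\chi\in C_c^\infty([0,\varepsilon))$ equal to $1$ near $0$, and take the trial function
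$$
w=\chi(r)\,a\,e^{\tau\psi},\qquad \psi=i\phi-r\lambda,
$$
extended by zero. The estimates below are uniform for $\tau\ge1$ and $p\in\operatorname{supp}a$, where $\lambda\ge\delta>0$.

*The energy of $w$.* The map $p\mapsto p-r\nu(p)$ has differential $I-rS$. Hence $dx=\det(I-rS)\,dr\,dA$ and $\nabla\phi=(I-rS)^{-1}\nabla_g\phi$. This gives
$$
\gamma(x)\,dx=\gamma(p)\big(1-rm+O(r^2)\big)\,dr\,dA,\qquad
|\nabla\phi|^2=\lambda^2\big(1+2r\,g(S\theta,\theta)+O(r^2)\big).
$$
Write $w=be^{i\tau\phi}$ with $b=\chi ae^{-\tau\lambda r}$. Since $b$ is real, $|\nabla w|^2=|\nabla b|^2+\tau^2b^2|\nabla\phi|^2$. Near $r=0$ we have $\partial_rb=-\tau\lambda b$, and the tangential gradient of $b$ is $O(1+\tau r)e^{-\tau\lambda r}$. Therefore
$$
|\nabla w|^2=e^{-2\tau\lambda r}\Big(\tau^2a^2\big(\lambda^2+|\nabla\phi|^2\big)+O(1+\tau^2r^2)\Big).
$$
This also holds for $r$ bounded away from $0$, where the error term absorbs the effect of the cutoff. Multiplying, and writing $\beta=g(S\theta,\theta)-m$, we get
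$$
\gamma|\nabla w|^2dx=e^{-2\tau\lambda r}\Big(2\tau^2\lambda^2a^2\gamma(p)\,(1+r\beta)+O(1+\tau^2r^2)\Big)dr\,dA .
$$
Integrate in $r$ using $\int_0^\infty r^ke^{-2\tau\lambda r}dr=k!\,(2\tau\lambda)^{-k-1}$; the range $r\ge\varepsilon$ contributes an exponentially small amount. It follows that $D(w)$ equals the right side of (3).

*The error.* Let $u$ be the solution with boundary value $ae^{i\tau\phi}$, and put $v=w-u$. Since $v$ vanishes on $\partial\Omega$, integration by parts gives
$$
D(w)-D(u)=D(v)=-\int_\Omega\bar v\,\operatorname{div}(\gamma\nabla w)\,dx. \tag{4}
$$
At $r=0$ the bilinear product $\nabla\psi\cdot\nabla\psi$ equals $\lambda^2-|\nabla\phi|^2=0$, so it is $O(r)$. Thus
$$
|\operatorname{div}(\gamma\nabla w)|=e^{-\tau\lambda r}\big|\tau^2\gamma\chi a\,\nabla\psi\cdot\nabla\psi+O(\tau)\big|\le C\tau(1+\tau r)e^{-\delta\tau r}.
$$
Integrating $\partial_rv$ from the boundary and using Cauchy–Schwarz gives
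$$
\int_{\partial\Omega}|v(p,r)|\,dA\le Cr^{1/2}D(v)^{1/2}.
$$
Inserting both bounds in (4),
$$
D(v)\le CD(v)^{1/2}\int_0^\infty\tau(1+\tau r)\,r^{1/2}e^{-\delta\tau r}dr=C'\tau^{-1/2}D(v)^{1/2}.
$$
Hence $D(w)-D(u)=D(v)=O(\tau^{-1})$. ∎

## 3. Proof of the theorem

Write $z=z_1=z_2$.

### Step 1. The area elements and the maps $\Lambda_j$ agree

Let $K_jh$ be the boundary value of the solution of (1) for the $j$th body, so that $zR_j=I-K_j$. The solution map is bounded from $L^2(M)$ to $H^1(\Omega_j)$, so $K_j$ is compact on $L^2(M)$.

Write $dA_2=\rho\,dA_1$. By (2) and density, $I-K_1=\rho(I-K_2)$ on $L^2(M)$. Thus multiplication by $1-\rho$ is the compact operator $K_1-\rho K_2$. This forces $\rho=1$, since otherwise the operator would be bounded below on the infinite-dimensional space $L^2(U)$ for some nonempty open set $U$. Hence $dA_1=dA_2$ and $K_1=K_2$.

Given a smooth $f$, put $h=f+z\Lambda_1f$. Then $K_2h=K_1h=f$, which means that $h=f+z\Lambda_2f$. So $\Lambda_1=\Lambda_2$, and $E_1=E_2$.

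### Step 2. Comparing the two terms of the energy

Given a nonzero covector $\xi$ at $p\in M$, choose $\phi$ with $d\phi(p)=\xi$. Apply the lemma to both bodies, with $a$ an arbitrary real smooth function supported near $p$.

The coefficients of $\tau$ give $\gamma_1|\xi|_{g_1}=\gamma_2|\xi|_{g_2}$. Hence $g_2=(\gamma_2/\gamma_1)^2g_1$, and so $dA_2=(\gamma_2/\gamma_1)^{n-1}dA_1$. By Step 1,
$$
\gamma_1=\gamma_2\quad\text{and}\quad g_1=g_2=:g\qquad\text{on }M. \tag{5}
$$
The constant terms now give $g(S_1\theta,\theta)-m_1=g(S_2\theta,\theta)-m_2$ for every unit tangent vector $\theta$. Since the $S_j$ are symmetric,
$$
S_2=S_1+cI,\qquad c=m_2-m_1. \tag{6}
$$

### Step 3. The domains are congruent

Both shape operators satisfy the Codazzi equation $(\nabla_YS_j)Z=(\nabla_ZS_j)Y$ for the Levi-Civita connection of $g$. Subtracting gives $dc(Y)Z=dc(Z)Y$. As $\dim M\ge2$, we may take $Z$ independent of $Y$, so $dc=0$. Since $M$ is connected, $c$ is constant. Exchanging the bodies if necessary, assume $c\ge0$.

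At a point of $\partial\Omega_1$ farthest from the origin, $S_1$ is positive definite. Take two orthonormal eigenvectors there, with eigenvalues $\kappa,\kappa'>0$. The Gauss equation computes the sectional curvature of $g$ on their span from either embedding:
$$
\kappa\kappa'=(\kappa+c)(\kappa'+c).
$$
Hence $c=0$. So $S_1=S_2=:S$ and $m_1=m_2$. With (5), this also gives
$$
\partial_{\nu_1}\gamma_1=\partial_{\nu_2}\gamma_2\qquad\text{on }M. \tag{7}
$$

Congruence now follows by Bonnet's classical argument. Since $g_1=g_2$, we can move the first body by an affine isometry $T$ so that $(X_1,dX_1,\nu_1)=(X_2,dX_2,\nu_2)$ at one point of $M$. In local coordinates both embeddings satisfy the Gauss–Weingarten equations
$$
\partial_k\partial_lX=\Gamma_{kl}^{i}\,\partial_iX-S_{kl}\,\nu,\qquad \partial_k\nu=S_k^i\,\partial_iX, \tag{8}
$$
with the same coefficients. Along any path, these form a linear ODE for $(dX,\nu)$. Thus $dX_1=dX_2$ and $\nu_1=\nu_2$ on $M$, and then $X_1=X_2$.

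The two domains now have the same boundary and lie on the same side of it. Each is a component of the complement of that boundary, so they coincide.

### Step 4. The conductivities agree

Call the common domain $\Omega$, and write $\Lambda=\Lambda_1=\Lambda_2$. Put $\sigma_j=\sqrt{\gamma_j}$ and $q_j=\Delta\sigma_j/\sigma_j$. Then
$$
\operatorname{div}\big(\gamma_j\nabla(v/\sigma_j)\big)=\sigma_j(\Delta v-q_jv). \tag{9}
$$
Suppose $v_j\in C^\infty(\overline\Omega)$ solves $\Delta v_j=q_jv_j$, and let $f_j$ be the boundary value of $v_j/\sigma_j$. By (5) and (7), $\sigma_1$ and $\sigma_2$ have the same boundary values and normal derivatives. Green's formula and the symmetry of $\Lambda$ give
$$
\int_\Omega(q_1-q_2)v_1v_2\,dx=\int_{\partial\Omega}(v_2\partial_\nu v_1-v_1\partial_\nu v_2)\,dA=\int_{\partial\Omega}(f_2\Lambda f_1-f_1\Lambda f_2)\,dA=0. \tag{10}
$$

Fix $\xi\in\mathbb R^n$. Since $n\ge3$, we can choose orthonormal coordinates with $e_1,e_2\perp\xi$. For large $\tau$ put
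$$
\zeta_{1,2}=\tfrac12\xi\pm\Big(i\tau e_1+\sqrt{\tau^2-|\xi|^2/4}\;e_2\Big).
$$
Then $\zeta_j\cdot\zeta_j=0$ and $\zeta_1+\zeta_2=\xi$. Take a cube $Q=(-\ell,\ell)^n\supset\overline\Omega$, and extend $q_j$ to a function in $C_c^\infty(Q)$. The function $v_j=e^{i\zeta_j\cdot x}(1+s_j)$ solves $\Delta v_j=q_jv_j$ in $Q$ provided that
$$
P_js_j=q_j(1+s_j),\qquad P_j=\Delta+2i\zeta_j\cdot\nabla .
$$

The exponentials $e^{ik\cdot x}$ with $k\in\frac\pi\ell(\mathbb Z^n+\frac12e_1)$ form an orthogonal basis of $L^2(Q)$. The operator $P_j$ multiplies $e^{ik\cdot x}$ by $-(|k|^2+2\zeta_j\cdot k)$. The imaginary part of this number has modulus $2\tau|k_1|\ge\pi\tau/\ell$. Dividing Fourier coefficients by these numbers defines an operator $G_j$ on $L^2(Q)$ with $\|G_j\|\le\ell/(\pi\tau)$ and $P_jG_j=I$ in the sense of distributions.

For large $\tau$, the map $s\mapsto G_j\big(q_j(1+s)\big)$ is a contraction of $L^2(Q)$. Its fixed point $s_j$ satisfies $\|s_j\|_{L^2}=O(\tau^{-1})$. The resulting solution $v_j$ is smooth in $Q$, by interior elliptic regularity. So (10) applies and gives
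$$
\int_\Omega(q_1-q_2)\,e^{i\xi\cdot x}(1+s_1)(1+s_2)\,dx=0 .
$$
Letting $\tau\to\infty$ shows that the Fourier transform of $(q_1-q_2)\mathbf 1_\Omega$ vanishes. Hence $q_1=q_2$ in $\Omega$.

By (9), $u=\sigma_2/\sigma_1$ now solves $\operatorname{div}(\gamma_1\nabla u)=0$ with boundary value $1$. Thus $u=1$ and $\gamma_1=\gamma_2$. This proves the theorem. ∎

## 4. Currents transported without the Jacobian

Suppose the current is transported to $M$ as a function, so that the data are $z$ and the operator $R$ on $C^\infty(M)$. These data cannot determine the size of the body. For $t>0$, the substitution
$$
(\Omega,\ \gamma,\ z,\ X)\longmapsto\big(t\Omega,\ t\gamma(\cdot/t),\ z(\cdot/t),\ tX\big) \tag{11}
$$
replaces the solution $u$ of (1) by $u(\cdot/t)$, and leaves $z$ and $R$ unchanged on $M$. This is the only additional ambiguity.

**Corollary.** *In the theorem, replace (2) by the assumption that $z_1=z_2$ and $R_1=R_2$ on $M$. Then the conclusion holds after applying (11) to the first body, for a suitable $t>0$.*

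*Proof.* We have $K_1=I-zR_1=K_2$, so $\Lambda_1=\Lambda_2$ as in Step 1. Write $dA_2=\rho\,dA_1$. The total current through $\partial\Omega_2$ is zero, so
$$
E_1(\rho)=\int_M\rho\,\Lambda_1\rho\;dA_1=\int_M\Lambda_2\rho\;dA_2=0 .
$$
Hence $\rho$ is a positive constant, say $t^{n-1}$. After applying (11) to the first body, the area elements agree, and (2) holds. ∎

## References

[B] R. M. Brown, Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise result, *J. Inverse Ill-Posed Probl.* 9 (2001), 567–574.

[CO] C. I. Cârstea and L. Oksanen, Formal proof of an anisotropic Calderón uniqueness theorem, arXiv:2611.10537 (2026).

[dC] M. P. do Carmo, *Riemannian Geometry*, Birkhäuser, 1992.

[H] P. Hähner, A periodic Faddeev-type solution operator, *J. Differential Equations* 128 (1996), 300–308.

[KLO] V. Kolehmainen, M. Lassas and P. Ola, The inverse conductivity problem with an imperfectly known boundary in three dimensions, *SIAM J. Appl. Math.* 67 (2007), 1440–1452; arXiv:math/0606640.

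[KV] R. Kohn and M. Vogelius, Determining conductivity by boundary measurements, *Comm. Pure Appl. Math.* 37 (1984), 289–298.

[KY] H. Kang and K. Yun, Boundary determination of conductivities and Riemannian metrics via local Dirichlet-to-Neumann operator, *SIAM J. Math. Anal.* 34 (2002), 719–735.

[L] W. R. B. Lionheart, Boundary shape and electrical impedance tomography, *Inverse Problems* 14 (1998), 139–147.

[LU] J. M. Lee and G. Uhlmann, Determining anisotropic real-analytic conductivities by boundary measurements, *Comm. Pure Appl. Math.* 42 (1989), 1097–1112.

[N] A. Nachman, Reconstructions from boundary measurements, *Ann. of Math.* 128 (1988), 531–576.

[NT] G. Nakamura and K. Tanuma, Direct determination of the derivatives of conductivity at the boundary from the localized Dirichlet to Neumann map, *Comm. Korean Math. Soc.* 16 (2001), 415–425.

[O] OpenAI, Smooth anisotropic uniqueness in the Calderón problem from one boundary patch, preprint dated 24 September 2026, github.com/openai/math.

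[S] R. Sacksteder, The rigidity of hypersurfaces, *J. Math. Mech.* 11 (1962), 929–939.

[SU] J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, *Ann. of Math.* 125 (1987), 153–169.
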